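\documentclass[leqno,11pt]{amsart}
\usepackage[top=25mm, bottom=25mm, left=25mm, right=25mm]{geometry}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\BV}{{\rm BV}}
\newcommand{\ind}[1]{{\mathds{1}_{{#1}}}}

\begin{document}

\title[Sharp variation bounds and detached maxima]{Sharp variation bounds for one-dimensional \\ maximal operators with detached local maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^\alpha$, $0\le\alpha\le1$, be the nontangential Hardy--Littlewood operators on $\RR$, which connect the centered operator $M=M^0$ with the uncentered one. We prove the sharp inequality
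\[
\Var(M^\alpha f)\le \Var(f)-\frac{1+\alpha}{2}\big||f(\infty)|-|f(-\infty)|\big|
\]
for all functions of bounded variation and all $\alpha\ge\sqrt5-2$. The constant $1$ was known for $\alpha\ge\frac13$, and below $\frac13$ the earlier method fails because $M^\alpha f$ can have local maxima detached from $f$. For $\alpha=0$ we prove the inequality when the superlevel sets of $|f|$ have at most two components. We also show that the conjecture of Hagelstein, Kosz and Stempak \cite{HKS} is equivalent to the older conjecture $\Var(Mf)\le\Var(f)$, and to contractivity of $M$ for all convex energies of the derivative. The centered conjecture itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The regularity theory of maximal operators goes back to Kinnunen \cite{Ki}, who treated the spaces $W^{1,p}(\RR^n)$ with $p>1$. At the endpoint $p=1$ and on the line, Tanaka \cite{Ta} estimated the derivative of the uncentered maximal function $\widetilde Mf$, and Aldaz and P\'erez L\'azaro \cite{AP} obtained the sharp bound $\Var(\widetilde Mf)\le\Var(f)$. For the centered operator $M$, Kurka \cite{Ku} showed that $\Var(Mf)\le C\,\Var(f)$ with a large constant. The expected inequality
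\begin{equation}\label{eq:conj}
\Var(Mf)\le\Var(f),\qquad f\in\BV(\RR),
\end{equation}
is a well-known open problem; see \cite{BCHP}, \cite{Ku}, and the recent account in \cite{CW}. Bilz and Weigt \cite{BW} proved it for nonnegative functions that almost everywhere either vanish or agree with $Mf$, in particular for indicator functions. Hagelstein, Kosz and Stempak \cite{HKS} conjectured the refinement
\begin{equation}\label{eq:HKS}
\Var(Mf)\le\Var(f)-\frac12\big||f(\infty)|-|f(-\infty)|\big|,\qquad f\in\BV(\RR),
\end{equation}
and verified it for step functions in which zero and nonzero values alternate.

Instead of restricting the functions, one can approach \eqref{eq:conj} by varying the operator. For a bounded open interval $I$ and $\alpha\in[0,1]$, let $\alpha I$ be the closed interval of length $\alpha|I|$ concentric with $I$. The nontangential maximal operator of aperture $\alpha$ is
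\[
M^\alpha f(x)\coloneqq\sup_{I:\,x\in\alpha I}\frac1{|I|}\int_I|f|,
\]
so that $M^0=M$ and $M^1=\widetilde M$. The quantity $\Var(M^\alpha f)$ is nonincreasing in $\alpha$, see \cite{Ra}, and $Mf\le M^\alpha f\le(1+\alpha)Mf$. Hence \eqref{eq:conj} says exactly that $\Var(M^\alpha f)\le\Var(f)$ for every $\alpha>0$. Ramos \cite[Theorem~1]{Ra} proved this for $\alpha\ge\frac13$.

The sharp bounds in \cite{AP} and \cite{Ra}, like those of Carneiro and Svaiter \cite{CS} for the Gauss and Poisson kernels, rest on a single principle: the maximal function has no strict local maximum in the set where it is detached from $|f|$. Ramos \cite[Theorem~2]{Ra} showed that detached local maxima occur for every $\alpha<\frac13$, so this principle cannot give a smaller aperture. Our main result passes that barrier.

\begin{theorem}\label{T1}
Let $\sqrt5-2\le\alpha\le1$ and $f\in\BV(\RR)$. Then
\begin{equation}\label{eq:T1}
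\Var(M^\alpha f)\le\Var(f)-\frac{1+\alpha}{2}\big||f(\infty)|-|f(-\infty)|\big|.
\end{equation}
\end{theorem}

Here $\sqrt5-2=0.236\ldots$, and both constants in \eqref{eq:T1} are optimal; see Section~\ref{S5}. To our knowledge, this is the first sharp variation bound on all of $\BV(\RR)$ for a maximal operator that produces detached local maxima.

For the centered operator we do not reach \eqref{eq:conj} in full. Our second result treats a class of functions with no restriction on their values or on the number of their local maxima.

\begin{theorem}\label{T2}
Let $f\in\BV(\RR)$, and suppose that $\{|f|>t\}$ has at most two connected components for each $t>0$. Then $f$ satisfies the inequality in \eqref{eq:HKS}.
\end{theorem}

This class neither contains nor is contained in those of \cite{BW} and \cite{HKS}. It includes the function used in \cite[Section~4]{HKS} to exhibit the limits of the method of that paper. In addition, Theorem~\ref{T3} shows that \eqref{eq:conj} and \eqref{eq:HKS} are equivalent, and that each is equivalent to $\|(Mf)'\|_p\le\|f'\|_p$ for all $p>1$.

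The idea behind both theorems is to pay for detached maxima at lower levels. Each detached maximum adds a component to the superlevel sets of the maximal function. We show that it also forces the maximal function to cover valleys of $f$, which removes components at lower levels. Measuring variation through superlevel sets is classical, and for maximal functions it has been used extensively by Weigt; see e.g.~\cite{We}. Comparing an optimal interval with its subintervals comes from \cite{AP} and \cite{Ra}. The new ingredient is the compensation between different levels, which is based on Lemma~\ref{L3}.

Throughout, $\Var(g)$ is the supremum of $\sum_j|g(x_j)-g(x_{j-1})|$ over all finite increasing sequences, and $\BV(\RR)$ consists of the complex-valued $g$ for which it is finite. We write $g_I$ for the mean of $g$ over $I$ and call $\alpha I$ the \emph{core} of $I$. With $\theta\coloneqq\frac{1+\alpha}2$, the core of $(a,b)$ consists of the points $x$ such that
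\begin{equation}\label{eq:core}
(1-\theta)(b-a)\le x-a\le\theta(b-a).
\end{equation}
Finally, $\PP$ denotes the class of nonnegative, continuous, compactly supported functions made of finitely many linear pieces. For $f\in\PP$ the function $M^\alpha f$ is a supremum of convolutions of $f$ with probability densities. It is therefore Lipschitz. Moreover, $M^\alpha f\ge f$ and $M^\alpha f(\pm\infty)=0$.

\section{Reductions}\label{S2}

We first show that it is enough to work in $\PP$, and that the correction term in \eqref{eq:T1} then follows automatically.

\begin{proposition}\label{P1}
Let $\alpha\in[0,1]$. If $\Var(M^\alpha g)\le\Var(g)$ for all $g\in\PP$, then \eqref{eq:T1} holds for all $f\in\BV(\RR)$. The same implication is true if both $g$ and $f$ are required to satisfy the hypothesis of Theorem~\ref{T2}.
\end{proposition}

\begin{proof}
Put $A\coloneqq|f(-\infty)|$ and $B\coloneqq|f(\infty)|$; by symmetry we may assume $A\ge B$. For $n\in\NN$ and $k\in\ZZ$, let $w_k$ be the infimum of $|f|$ over $[\frac kn,\frac{k+1}n]$, and let $v_k\coloneqq\min\{w_{k-1},w_k\}$. Define $g_n\in\PP$ by linear interpolation of the values $g_n(\frac kn)=v_k$ for $|k|\le n^2$ and $g_n(\frac kn)=0$ for $|k|>n^2$. Then $0\le g_n\le|f|$, and $g_n\to|f|$ at every point of continuity of $f$. By dominated convergence, $M^\alpha g_n\to M^\alpha f$ everywhere.

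Choosing points at which the infima are almost attained, we see that $\sum_k|w_{k+1}-w_k|\le\Var(f)$. The same bound holds for $(v_k)$, because $v_k=w_{\sigma(k)}$ with $\sigma$ nondecreasing. Hence
\[
\limsup_{n\to\infty}\Var(g_n)\le\Var(f)+A+B.
\]
Since $M^\alpha g_n(\pm\infty)=0$, the assumption applied to $g_n$ gives, in the limit,
\[
M^\alpha f(x_0)+\sum_{j=1}^N|M^\alpha f(x_j)-M^\alpha f(x_{j-1})|+M^\alpha f(x_N)\le\Var(f)+A+B
\]
whenever $x_0<\dots<x_N$. The intervals $(x_N-\theta L,x_N+(1-\theta)L)$ with $L\to\infty$ show that $M^\alpha f(x_N)\ge\theta A+(1-\theta)B$. Also, $\liminf_{x\to-\infty}M^\alpha f(x)\ge A$. Dropping the term $j=1$ and letting $x_0\to-\infty$, we bound the remaining sum by $\Var(f)-\theta(A-B)$. This is \eqref{eq:T1}.

For the last assertion we check that $g_n$ inherits the hypothesis of Theorem~\ref{T2}. Suppose $\{g_n>t\}$ has three or more components. Then there are $k_1<\dots<k_5$ and $t'>t$ with $v_{k_i}>t'$ for odd $i$ and $v_{k_i}\le t$ for even $i$. Thus $|f|>t'$ at the points $\frac{k_1}n,\frac{k_3}n,\frac{k_5}n$, and between any two of them $|f|$ takes a value below $t'$. So $\{|f|>t'\}$ has at least three components, contrary to the hypothesis.
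\end{proof}

The next result is not needed for the proofs of Theorems~\ref{T1} and~\ref{T2}. It uses the fact that centered averages reproduce linear functions.

\begin{theorem}\label{T3}
The following statements are equivalent.
\begin{enumerate}
\item[{\rm(1)}] Inequality \eqref{eq:conj} holds.
\item[{\rm(2)}] Inequality \eqref{eq:HKS} holds.
\item[{\rm(3)}] For every compactly supported Lipschitz $f$ and every convex $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$, we have $\int_\RR\Phi(|(Mf)'|)\le\int_\RR\Phi(|f'|)$.
\item[{\rm(4)}] For every such $f$ and every $p\in(1,\infty)$, we have $\|(Mf)'\|_p\le\|f'\|_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (3) implies (4). If (4) holds, then letting $p\to1$ and using Fatou's lemma gives $\Var(Mf)\le\Var(f)$ on $\PP$, so (2) follows from Proposition~\ref{P1}.

It remains to deduce (3) from (1). Since $\Phi$ is nondecreasing, we may assume $f\ge0$. Fix $\kappa\ge0$, and take $R$ so large that $f$ is supported in $(-R,R)$. For $K\ge\kappa R$ consider the nonnegative function
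\[
h_K(y)\coloneqq(f(y)-\kappa y+K)\ind{(-R,R)}(y),\qquad\text{for which}\quad\Var(h_K)=2K+\int_{-R}^R|f'-\kappa|.
\]
Let $|x|<R$ and $\rho\coloneqq R-|x|$. For $r\le\rho$ the mean of $h_K-K$ over $(x-r,x+r)$ equals $f_{(x-r,x+r)}-\kappa x$. For $r\ge\rho$ it is at most $\beta(r)-K\frac{r-\rho}{2r}$, where $\beta$ is bounded, continuous and independent of $K$, with equality at $r=\rho$. Consequently,
\begin{equation}\label{eq:wall}
\lim_{K\to\infty}\big(Mh_K(x)-K\big)=\varphi(x)\coloneqq\sup_{0<r\le R-|x|}f_{(x-r,x+r)}-\kappa x.
\end{equation}

Fix $x_1<\dots<x_{N-1}$. If $R$ is large, then $\varphi(x)=Mf(x)-\kappa x$ at these points. Add the points $x_0=-S$ and $x_N=S$, with $S<R$ so close to $R$ that $\varphi(\pm S)=\mp\kappa S$. Since $Mh_K(\pm\infty)=0$, statement (1) and \eqref{eq:wall} give
\[
\sum_{j=1}^N|\varphi(x_j)-\varphi(x_{j-1})|\le\int_{-R}^R|f'-\kappa|.
\]
Without absolute values the left-hand side equals $-2\kappa S$, which tends to $\int_{-R}^R(f'-\kappa)$ as $S\to R$. Adding the two relations, we get
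\[
\sum_{j=2}^{N-1}\big(\varphi(x_j)-\varphi(x_{j-1})\big)_+\le\int_\RR(f'-\kappa)_+.
\]
The points were arbitrary and $Mf$ is Lipschitz, so $\int((Mf)'-\kappa)_+\le\int(f'-\kappa)_+$. Together with the same estimate for the reflection of $f$, this proves (3) for $\Phi(s)=(s-\kappa)_+$. Every admissible $\Phi$ is an integral of these functions against a positive measure in $\kappa\in[0,\infty)$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

Fix $f\in\PP$ and $\alpha\in[0,1]$, and write $m\coloneqq M^\alpha f$. For a level $t>0$ we use the following terms.
\begin{enumerate}
\item A \emph{gap} is a bounded component of $\{f\le t\}$. It is \emph{covered} if $m>t$ at all of its points.
\item A component $J$ of $\{m>t\}$ is \emph{detached} if $f\le t$ on $J$.
\end{enumerate}
Let $C(t)$ be the number of covered gaps and $D(t)$ the number of detached components.

\begin{lemma}\label{L1}
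We have
\[
\Var(m)\le\Var(f)-2\int_0^\infty C(t)\,dt+2\int_0^\infty D(t)\,dt.
\]
\end{lemma}

\begin{proof}
Let $N_g(t)$ be the number of components of $\{g>t\}$. Two consecutive components of $\{f>t\}$ lie in the same component of $\{m>t\}$ exactly when the gap between them is covered. Hence
\[
N_m(t)=N_f(t)-C(t)+D(t).
\]
These functions are measurable. Indeed, for $g\in\{f,m\}$ the number $2N_g(t)$ is the variation of $\ind{\{g>t\}}$, which can be computed along rational points. Further, $C$ is lower semicontinuous away from the finitely many values that $f$ takes at its breakpoints.

Integrating the indicator functions in $t$ gives $\Var(m)\le2\int_0^\infty N_m$. For the piecewise linear function $f$ we have $\Var(f)=2\int_0^\infty N_f$, and the lemma follows.
\end{proof}

For the rest of the section assume $\alpha\ge\sqrt5-2$. This is equivalent to
\begin{equation}\label{eq:golden}
1-\theta\le\theta^2.
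\end{equation}

Let $J$ be a detached component at level $t$. It is a bounded open interval, and $m=t$ at its endpoints. Put $\lambda\coloneqq\max_Jm$, and call the leftmost point $x\in J$ with $m(x)=\lambda$ the \emph{top} of $J$. Means of $f$ over intervals whose cores contain $x$ tend to $f(x)$ as the length tends to $0$, and to $0$ as the length tends to $\infty$. Since $\lambda>t\ge f(x)$, the supremum defining $m(x)$ is attained. We may thus choose $I=(a,b)$ with
\[
x\in\alpha I\quad\text{and}\quad f_I=\lambda,
\]
and we set $L\coloneqq b-a$. We have $m\ge\lambda$ on $\alpha I$, so that
\begin{equation}\label{eq:flat}
\alpha I\subseteq J\quad\text{and}\quad m=\lambda\ \text{ on }\alpha I.
\end{equation}
The next two lemmas use this notation. The first says that $f$ carries substantial mass near both ends of $I$.

\begin{lemma}\label{L2}
We have $f(a)\ge\lambda$ and $f(b)\ge\lambda$. Moreover, $m\ge\lambda$ on $[a,a+\alpha L]\cup[b-\alpha L,b]$.
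\end{lemma}

\begin{proof}
Let $0<s<\alpha L/\theta$. The point $b-\theta(L-s)$ belongs to the core of $(a+s,b)$. It also belongs to $\alpha I=[b-\theta L,\,b-\theta L+\alpha L]$. By \eqref{eq:flat} we get $f_{(a+s,b)}\le\lambda$, and since $f_I=\lambda$, it follows that $f_{(a,a+s)}\ge\lambda$.

Letting $s\to0$ gives $f(a)\ge\lambda$. As $a+\theta s$ lies in the core of $(a,a+s)$, we also have $m(a+\theta s)\ge\lambda$. By continuity $m\ge\lambda$ on $[a,a+\alpha L]$. The other end is symmetric.
\end{proof}

The second lemma is the key estimate. It bounds the height of the detached maximum by an area that lies over the core and below the smallest value of $m$ on all of $I$.

\begin{lemma}\label{L3}
Let $\tau\coloneqq\min_{[a,b]}m$. Then $\tau\le t$ and
\begin{equation}\label{eq:key}
\lambda-t\le\frac1L\int_{\alpha I}(\tau-f)_+.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L2} the detached component $J$ contains neither $a$ nor $b$. Thus $J\subseteq I$, and $\tau\le t<\lambda$.

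Choose $e\in[a,b]$ with $m(e)=\tau$. By \eqref{eq:flat} we have $e\notin\alpha I$. Suppose that $e$ lies to the left of $\alpha I$; the other case is symmetric. Let $y$ be the right endpoint of $J$, so that $m(y)=t$. Lemma~\ref{L2} and \eqref{eq:flat} give
\begin{equation}\label{eq:where}
\alpha L<e-a<(1-\theta)L\quad\text{and}\quad\alpha L<b-y<(1-\theta)L.
\end{equation}
Define
\[
q\coloneqq a+\max\Big\{\frac L2,\frac{e-a}\theta\Big\}\quad\text{and}\quad p\coloneqq b-\max\Big\{\frac L2,\frac{b-y}\theta\Big\}.
\]
By \eqref{eq:where} and \eqref{eq:golden}, both $q-a$ and $b-p$ lie in $[\frac L2,\theta L]$. Therefore
\begin{equation}\label{eq:inside}
p\le q\quad\text{and}\quad[p,q]\subseteq\alpha I.
\end{equation}

We check by \eqref{eq:core} that $e$ belongs to the core of $(a,q)$. If $q-a=(e-a)/\theta$, then $e$ is the right endpoint of this core. Otherwise $q-a=L/2$ and $e-a\le\theta(q-a)$, while $\alpha\ge\frac15$ gives
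\[
(1-\theta)(q-a)=\frac{1-\alpha}4L\le\alpha L<e-a.
\]
In the same way, $y$ belongs to the core of $(p,b)$. Hence $f_{(a,q)}\le\tau$ and $f_{(p,b)}\le t$, and we obtain
\begin{align*}
\lambda L=\int_a^qf+\int_p^bf-\int_p^qf
&\le\tau(q-a)+t(b-p)-\int_p^qf\\
&=\tau(p-a)+t(b-p)+\int_p^q(\tau-f)
\le tL+\int_p^q(\tau-f).
\end{align*}
Now \eqref{eq:key} follows from \eqref{eq:inside}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Proposition~\ref{P1} and Lemma~\ref{L1}, it suffices to prove that $\int_0^\infty D\le\int_0^\infty C$.

Let $X$ be the set of tops of all detached components at all levels. For each $x\in X$ put $\lambda_x\coloneqq m(x)$, and fix one interval $I_x$ with $x\in\alpha I_x$ and $f_{I_x}=\lambda_x$. Let $\tau_x$ be the minimum of $m$ over the closure of $I_x$, and set
\[
H_x\coloneqq\frac1{|I_x|}\int_{\alpha I_x}(\tau_x-f)_+=\int_0^{\tau_x}\frac{|\{f\le s\}\cap\alpha I_x|}{|I_x|}\,ds.
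\]

The cores $\alpha I_x$ are pairwise disjoint. Indeed, suppose the cores belonging to $x<x'$ intersect. Then $m$ is constant on $[x,x']$ by \eqref{eq:flat}, so $x'$ cannot be the leftmost maximum point of a component. In particular, $X$ is countable.

Different detached components at the same level have different tops. If $x$ is the top of a detached component at level $t$, then $\lambda_x-H_x\le t<\lambda_x$ by Lemma~\ref{L3}. Thus
\begin{equation}\label{eq:D}
\int_0^\infty D(t)\,dt\le\sum_{x\in X}H_x.
\end{equation}

Now let $0<s<\tau_x$, and let $V$ be a component of $\{f\le s\}$ that meets $\alpha I_x$. By Lemma~\ref{L2} we have $f\ge\lambda_x>s$ at the endpoints of $I_x$, so $V\subseteq I_x$. It follows that $m\ge\tau_x>s$ on $V$. Hence $V$ is a covered gap at level $s$, and $|V|\le|I_x|$. Writing $\mathcal V(s)$ for the family of covered gaps of positive length at level $s$, we conclude that
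\begin{equation}\label{eq:C}
\sum_{x\in X}H_x\le\int_0^\infty\sum_{V\in\mathcal V(s)}\ \sum_{x:\,V\subseteq I_x}\frac{|V\cap\alpha I_x|}{|I_x|}\,ds
\le\int_0^\infty\sum_{V\in\mathcal V(s)}\ \sum_{x\in X}\frac{|V\cap\alpha I_x|}{|V|}\,ds.
\end{equation}
Since the cores are disjoint, the last inner sum is at most $1$. The right-hand side is therefore at most $\int_0^\infty C(s)\,ds$, which together with \eqref{eq:D} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S4}

Now $\alpha=0$ and $m=Mf$. By Proposition~\ref{P1} we may assume that $f\in\PP$ and that $N_f(t)\le2$ for all $t>0$, in the notation of Lemma~\ref{L1}. Again the goal is $\int_0^\infty D\le\int_0^\infty C$.

Write $(a_i,b_i)$ for the components of $\{f>t\}$, numbered from left to right. When there are two of them, let $V_t\coloneqq[b_1,a_2]$ be the gap, and put
\[
P(t)\coloneqq\int_{a_1}^{b_1}(f-t),\qquad Q(t)\coloneqq\int_{a_2}^{b_2}(f-t),\qquad W(t)\coloneqq\int_{V_t}(t-f).
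\]

\begin{lemma}\label{L4}
If $N_f(t)\le1$, then $D(t)=0$. If $N_f(t)=2$, then $D(t)\le1$, and the following hold.
\begin{enumerate}
\item[{\rm(1)}] If $W(t)<\min\{P(t),Q(t)\}$, then $C(t)=1$.
\item[{\rm(2)}] If $D(t)=1$, then $\max\{P(t),Q(t)\}\le W(t)<P(t)+Q(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be a primitive of $f-t$. It increases strictly on each $[a_i,b_i]$ and is nonincreasing on the complementary intervals. We have $m(x)>t$ if and only if $x$ is the midpoint of a pair $p<q$ with $G(p)<G(q)$.

Given such a pair, move $p$ continuously to one of the points $a_i$ without increasing $G(p)$: move it to the left if it lies in some $[a_i,b_i)$, and to the right otherwise. Then move $q$ in the same manner to one of the points $b_j$ without decreasing $G(q)$. The inequality $G(p)<G(q)$ persists, so the two points never meet, and their midpoint stays in one component of $\{m>t\}$.

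Hence each component of $\{m>t\}$ contains a point $\frac{a_i+b_j}2$ with $i\le j$ and $G(a_i)<G(b_j)$. If $i=j$, the component is not detached. So a detached component can exist only if $N_f(t)=2$ and $W(t)<P(t)+Q(t)$, and it must contain $z\coloneqq\frac{a_1+b_2}2$.

If $W(t)<P(t)$, then $G>G(a_1)$ on $(a_1,b_2]$, and therefore $m>t$ on $(a_1,z]$. Likewise, $W(t)<Q(t)$ gives $m>t$ on $[z,b_2)$. Either conclusion prevents the component containing $z$ from being detached, which proves (2). The two conclusions together prove (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose $N_f(t)=2$, and let $v$ be the minimum of $f$ on $V_t$. At each positive level $s\in[v,t]$ the two components of $\{f>t\}$ lie in different components of $\{f>s\}$, and there are no others. So $N_f(s)=2$, $V_s\subseteq V_t$, and the minimum of $f$ on $V_s$ is again $v$.

The levels with $N_f=2$ therefore split into finitely many disjoint intervals, one for each value of $v$. Fix such an interval $\Lambda$; its left endpoint is $v$. On $\Lambda$ the functions $P$ and $Q$ are positive and decreasing, $|V_t|$ is nondecreasing, and
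\begin{equation}\label{eq:W}
W(t)=\int_v^t|V_s|\,ds.
\end{equation}

Take $t_1<t_2$ in $\Lambda$ with $D(t_1)=D(t_2)=1$. Put $\ell\coloneqq|V_{t_1}|$ and $\mu\coloneqq\min\{P(t_1),Q(t_1)\}$. By \eqref{eq:W} and Lemma~\ref{L4}(2),
\[
0<\mu\le W(t_1)\le(t_1-v)\ell
\]
and
\[
(t_2-t_1)\ell\le W(t_2)-W(t_1)\le P(t_1)+Q(t_1)-\max\{P(t_1),Q(t_1)\}=\mu.
\]
If $v<s<v+\mu/\ell$, then $s<t_1$ and
\[
W(s)\le(s-v)\ell<\mu\le\min\{P(s),Q(s)\},
\]
so $C(s)=1$ by Lemma~\ref{L4}(1). Consequently $t_2-t_1\le\mu/\ell\le\int_\Lambda C$. As $t_1,t_2$ were arbitrary and $D\le1$, we get $\int_\Lambda D\le\int_\Lambda C$. Summing over $\Lambda$ finishes the proof.
\end{proof}

\section{Further comments}\label{S5}

We close with the optimality of the constants, a discrete statement, and a description of what separates our argument from \eqref{eq:conj}.

Optimality is seen from the functions used for $\alpha=0$ in \cite[Section~4]{HKS}. For $N\ge A\ge B\ge0$ let $g\coloneqq A\ind{(-\infty,-1)}+N\ind{[-1,1)}+B\ind{[1,\infty)}$. Then $M^\alpha g(-\infty)=A$, $M^\alpha g(0)=N$, and $M^\alpha g(\infty)=\theta A+(1-\theta)B$. Hence
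\[
\Var(M^\alpha g)\ge2N-A-\theta A-(1-\theta)B=\Var(g)-\theta(A-B),
\]
so \eqref{eq:T1} is an equality for all these functions.

Theorem~\ref{T2} also holds on $\ZZ$, for $F\in\BV(\ZZ)$ such that each set $\{|F|>t\}$ is a union of at most two discrete intervals. To see this, apply the theorem to $f\coloneqq\sum_nF(n)\ind{[n-1/2,n+1/2)}$. This function satisfies $\Var(f)=\Var(F)$, and $Mf$ agrees on $\ZZ$ with the discrete centered maximal function of $F$; see \cite[Section~2]{HKS}.

For $\alpha\ge\frac13$ we have $1-\theta\le\alpha$, so \eqref{eq:where} is impossible and there are no detached components. This recovers the mechanism of \cite{Ra}. For $\sqrt5-2\le\alpha<\frac13$ the compensation leaves some room. If $V=[c,d]\subseteq I_x$ and $y\in V\cap\alpha I_x$, then $\max\{y-c,d-y\}\le\theta|I_x|$. The first inner sum in \eqref{eq:C} is therefore at most
\[
\int_c^d\frac{\theta\,dy}{\max\{y-c,d-y\}}=2\theta\log2\le\frac43\log2<\frac{13}{14}.
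\]
Thus, throughout the range of Theorem~\ref{T1},
\begin{equation}\label{eq:room}
\Var(f)-\Var(M^\alpha f)\ge\frac17\int_0^\infty C(t)\,dt,\qquad f\in\PP.
\end{equation}

For the centered operator there is no comparable room. Let $0<\varepsilon<1$ and
\[
g\coloneqq K\ind{(-1-\varepsilon,1+\varepsilon)}+\varepsilon^{-1}\ind{(-1-\varepsilon,-1)\cup(1,1+\varepsilon)}.
\]
The largest centered intervals inside the support give $Mg\ge K+\frac1{2+\varepsilon}$ on $[-1,1]$. So the gap is covered on a range of levels of length at least $\frac1{2+\varepsilon}$. On the other hand, arguing as for \eqref{eq:wall}, we have $Mg(0)-K\to\frac1{1+\varepsilon}$ and $Mg(\pm\frac\varepsilon2)-K\to\frac1{2+\varepsilon}$ as $K\to\infty$. Hence
\[
\limsup_{K\to\infty}\big(\Var(g)-\Var(Mg)\big)\le\frac4{2+\varepsilon}-\frac2{1+\varepsilon}<\varepsilon.
\]
Here a single detached maximum uses up almost all the variation saved by covering the gap.

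Finally, the number $\sqrt5-2$ enters only through \eqref{eq:inside}, and we do not expect it to be the true threshold. For smaller $\alpha$ the interval $[p,q]$ is only known to lie in $\frac{1-3\alpha}{1+\alpha}I$, which is larger than the core. Several detached maxima may then draw on the same part of a gap. We have not been able to control this multiplicity as $\alpha\to0$, and \eqref{eq:conj} remains open.

\end{document}
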